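# The Fujita dichotomy and sharp lifespans for symmetric Lévy diffusion in a half-space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alfaro and Kavian found the Fujita exponent of $\partial_tu=Au+u^{1+\alpha}$ in a half-space when the symbol of $A$ behaves like $-a|\xi|^\beta$ at the origin. They settled the critical case for three special families of operators. We remove every assumption on the size of the symbol. For each symmetric Lévy operator whose odd-reflection problem preserves positivity, and for a general superlinear source, we give an explicit integral test that is necessary and sufficient for the blow-up of all positive solutions. We also determine the lifespan of small solutions. We prove the same results for the exterior Dirichlet condition, where no positivity or monotonicity hypothesis is needed. In particular, the critical exponent belongs to the blow-up case throughout the Alfaro–Kavian class, while outside that class it can belong to either case.

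## 1. Introduction

### 1.1. Setting

Let
$$\psi(\xi)=\xi\cdot\Sigma\xi+\int_{\mathbb R^N}(1-\cos\xi\cdot z)\,\nu(dz),\qquad \Sigma\ge0,\quad \int\min(1,|z|^2)\,\nu(dz)<\infty,$$
be a symmetric Lévy symbol on $\mathbb R^N$, $N\ge1$, and let $A=-\psi(D)$. Let $X$ be the associated Lévy process, with $X_0=0$. The law $\mu_t$ of $X_t$ satisfies $\widehat\mu_t=e^{-t\psi}$; it need not have a density or any moments. We study
$$\partial_tu=Au+f(u)\ \text{ in }\Omega,\qquad u(0)=u_0\ge0, \tag{1.1}$$
with two kinds of Dirichlet condition.

**Odd reflection $(\mathrm R_k)$, $0\le k\le N$.** Let $I$ be the set of the last $k$ indices, and put
$$\Omega=\{x:x_i>0\text{ for }i\in I\},\qquad \Pi(x)=\prod_{i\in I}x_i .$$
Assume that $\psi$ is even in each $\xi_i$, $i\in I$. Let $\widetilde\phi$ denote the extension of $\phi$ that is odd in each $x_i$, $i\in I$, and set $P_t\phi=(\mu_t*\widetilde\phi)|_\Omega$. Assume that
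$$\phi\ge0\ \Longrightarrow\ P_t\phi\ge0. \tag{P}$$
The case $k=1$ is the half-space problem of Alfaro and Kavian [2], and (P) is part of their Assumption 2.5. The case $k=0$ is the whole space, where (P) is automatic.

Property (P) holds for $\psi=\xi_j^2$. It is preserved by sums of symbols and by subordination, since these operations compose and average the operators $P_t$. For $k=1$ it also holds for $Au=J*u-u$ when the probability density $J$ is even, even in $x_N$, and nonincreasing in $|x_N|$.

**Exterior condition $(\mathrm E)$.** Here $\Omega=\{x_N>0\}$ and $u=0$ outside $\Omega$. Thus
$$P_t\phi(x)=\mathbb E[\phi(x+X_t);\ \tau_x>t],$$
where $\tau_x$ is the first exit time of $x+X$ from $\Omega$. We assume only that the last coordinate $X^N$ is not identically zero. Otherwise there is no killing and the problem is a case of $(\mathrm R_0)$.

**The source.** We assume that $f:[0,\infty)\to[0,\infty)$ is locally Lipschitz, that $f(0)=0$, and that $g(s)=f(s)/s$ is positive and nondecreasing on $(0,\infty)$. We also assume that, for some $K\ge1$ and $\delta>0$,
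$$\int_1^\infty\frac{ds}{f(s)}<\infty,\qquad g(\lambda s)\le K\lambda^\delta g(s)\quad(0<\lambda,s\le1). \tag{F}$$
Convexity is not required.

**Solutions.** In all these settings $(P_t)$ is a semigroup of sub-Markov kernels that contracts $L^1$ and $L^\infty$. For $0\le u_0\in L^\infty(\Omega)$, Picard iteration gives a unique maximal solution of
$$u(t)=P_tu_0+\int_0^tP_{t-s}f(u(s))\,ds \tag{1.2}$$
that is bounded on compact time intervals. Let $T(u_0)$ be its lifespan. If $T(u_0)<\infty$, then $\|u(t)\|_\infty\to\infty$ as $t\uparrow T(u_0)$.

If a bounded $\bar u\ge0$ satisfies (1.2) on $[0,T]$ with "$\ge$" in place of "$=$", then monotone iteration gives $T(u_0)>T$ and $u\le\bar u$. In particular, $T(u_0)$ is nonincreasing in $u_0$. Inequalities between functions are understood almost everywhere in space.

### 1.2. Previously known results

To my knowledge, the best result for general operators in a half-space is that of Alfaro and Kavian [2, Theorems 2.6–2.8]. They work in $(\mathrm R_1)$ with $f(u)=u^{1+\alpha}$, and assume that
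$$\psi(\xi)=a|\xi|^\beta+o(|\xi|^\beta)\ \text{ as }\xi\to0,\qquad \inf_{|\xi|\ge r}\psi>0\ \text{ for all }r>0, \tag{1.3}$$
with $a>0$ and $0<\beta\le 2$. They prove that all positive solutions blow up if $\alpha<\beta/(N+1)$, and that small global solutions exist if $\alpha>\beta/(N+1)$. At $\alpha=\beta/(N+1)$ they prove blow-up only for $\Delta$, for $-(-\Delta)^{\beta/2}$, and for $J*u-u$ with $J$ bounded and nonincreasing in $|x_N|$.

The related literature falls into three groups.

* **The whole space.** The exponent is due to Fujita [9] for $\Delta$, to Sugitani [22] for the fractional Laplacian, and to Alfaro [1] for convolution operators satisfying (1.3). Integral tests on $f$ are known for the Laplacian [15], the fractional Laplacian [17], and their sum [24]. Lee and Ni [18] found the sharp lifespans for $\Delta$.
* **Particular operators on domains.** For $\Delta$ in half-spaces and cones, see [14, 20] for the exponent, [6] for general sources, and [13] for lifespan bounds. Hisa [12] gives necessary conditions and sufficient conditions for local solvability for the fractional Laplacian with the exterior condition.
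* **General semigroups.** Weissler's condition $\int_0^\infty\|P_tu_0\|_\infty^\alpha\,dt<\infty$ gives small global solutions [23, 5]. The general blow-up criteria in [19, 5, 21] require $t\|P_tu_0\|_\infty^\alpha\ge1/\alpha$ at some time. The gap between these conditions contains the critical cases. It is closed in [21] for conservative semigroups with two-sided heat kernel bounds and polynomial volume growth, and in [11] for graphs with a heat kernel upper bound matching the volume growth.

### 1.3. New results

Put
$$D_k(t)=\int_{|\xi|\le1}|\Pi(\xi)|\,e^{-t\psi(\xi)}\,d\xi,$$
where $\Pi=1$ for $k=0$ and $\Pi(\xi)=\xi_N$ for $k=1$. Define
$$d(t)=\frac{D_k(t)}{D_k(0)}\ \text{ in }(\mathrm R_k),\qquad d(t)=\frac1{\sqrt{1+t}}\,\frac{D_0(t)}{D_0(0)}\ \text{ in }(\mathrm E).$$
The function $d$ is positive and nonincreasing, and $d(0)=1$. Finally, set
$$\Lambda(\varepsilon,T)=\int_0^Tg(\varepsilon d(t))\,dt,\qquad \Theta(\varepsilon)=\sup\{T:\Lambda(\varepsilon,T)\le1\}\in(0,\infty].$$
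Let $\mathcal C$ be the set of nonzero, nonnegative functions in $L^\infty(\Omega)$ with compact support in $\Omega$.

**Theorem 1.** *Consider (1.1) in any of the settings $(\mathrm R_k)$ or $(\mathrm E)$, with $f$ as above.*

1. *For every nonzero $u_0\ge0$ in $L^\infty(\Omega)$ there is $c>0$ such that*
$$T(\varepsilon u_0)\le\Theta(c\varepsilon)\qquad(0<\varepsilon\le1).$$
2. *For every $u_0\in\mathcal C$ there is $C\ge1$ such that*
$$T(\varepsilon u_0)\ge\Theta(C\varepsilon)\qquad(0<\varepsilon\le1/C).$$
*For $t<\Theta(C\varepsilon)$ the solution with datum $\varepsilon u_0$ satisfies $\|u(t)\|_\infty\le C\varepsilon\,d(t/C)$.*
3. *Every nontrivial nonnegative solution blows up in finite time if and only if*
$$\int_0^\infty g(\varepsilon d(t))\,dt=\infty\qquad\text{for every }\varepsilon>0 .$$

For the problem of [2], the criterion for blow-up of all positive solutions therefore reads
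$$\int_0^\infty\Big(\int_{|\xi|\le1}|\xi_N|\,e^{-t\psi(\xi)}\,d\xi\Big)^{\alpha}dt=\infty .$$
The proof also gives $C^{-1}d(Ct)\le\|P_t\varphi\|_\infty\le Cd(t/C)$ for $\varphi\in\mathcal C$ and $t\ge2$. Hence Weissler's sufficient condition is also necessary for all these semigroups.

**Corollary 2.** *Suppose that $\psi(\xi)\asymp\sum_j|\xi_j|^{\beta_j}$ near the origin, with $0<\beta_j\le2$. Put*
$$\gamma=\sum_{j=1}^N\frac1{\beta_j}+\sum_{i\in I}\frac1{\beta_i}\ \text{ in }(\mathrm R_k),\qquad \gamma=\sum_{j=1}^N\frac1{\beta_j}+\frac12\ \text{ in }(\mathrm E).$$
*All nontrivial nonnegative solutions blow up if and only if $\int_0^1f(s)s^{-2-1/\gamma}\,ds=\infty$. For $f(u)=u^{1+\alpha}$, $u_0\in\mathcal C$ and small $\varepsilon$,*
$$\begin{cases}T(\varepsilon u_0)\asymp\varepsilon^{-\alpha/(1-\alpha\gamma)}&\text{if }\alpha\gamma<1,\\ \log T(\varepsilon u_0)\asymp\varepsilon^{-\alpha}&\text{if }\alpha\gamma=1,\\ T(\varepsilon u_0)=\infty&\text{if }\alpha\gamma>1.\end{cases}$$

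When all $\beta_j$ equal $\beta$, the critical value of $\alpha$ is $\beta/(N+1)$ in $(\mathrm R_1)$ and $\beta/(N+\beta/2)$ in $(\mathrm E)$. This settles the critical case for every operator admitted in [2], for instance $\Delta-(-\Delta)^{\beta/2}$ and $1-\sqrt{1-\Delta}$. The second condition in (1.3) is not needed.

Outside the class (1.3), the critical case can go either way.

**Corollary 3.** *Let $f(u)=u^{1+\alpha}$ and $Au=J*u-u$. Suppose that $J$ is a radially nonincreasing probability density with $J(x)\asymp|x|^{-N-\beta}(\log|x|)^b$ at infinity, where $0<\beta<2$ and $b\in\mathbb R$.*

1. *In $(\mathrm R_1)$ with $\alpha=\beta/(N+1)$, all nontrivial nonnegative solutions blow up if and only if $b\le1$. For $u_0\in\mathcal C$ and small $\varepsilon$, one has $\log T(\varepsilon u_0)\asymp\varepsilon^{-\alpha/(1-b)}$ if $b<1$, and $\log\log T(\varepsilon u_0)\asymp\varepsilon^{-\alpha}$ if $b=1$.*
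2. *In $(\mathrm E)$ with $\alpha=\beta/(N+\beta/2)$, all nontrivial nonnegative solutions blow up if and only if $b\le1+\beta/(2N)$.*

Theorem 1 includes known cases listed in §1.2. What is new is that it holds with no scaling, isotropy, doubling or heat kernel assumption.

Section 2 reduces the theorem to four linear estimates. These are proved by Fourier analysis for $(\mathrm R_k)$ in Section 3, and by fluctuation theory for $(\mathrm E)$ in Section 4. Section 5 proves the corollaries and shows that neither (P) nor the second condition in (F) can be omitted.

## 2. Reduction to linear estimates

**Proposition 4.** *In each setting there is a locally bounded measurable function $h\ge0$ on $\Omega$ such that*
$$\tfrac12\int h\phi\le\int hP_t\phi\le2\int h\phi\qquad(\phi\ge0,\ t\ge0). \tag{L1}$$
*Moreover, for each $\varphi\in\mathcal C$ there are a seminorm $\mathcal N\le\|\cdot\|_\infty$ on $L^\infty(\Omega)$ and constants $C,L\ge1$ such that, for all $t\ge2$,*
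$$\mathcal N(P_t\phi)\le C\,d(t/L)\int h\phi\qquad(0\le\phi\in L^1\cap L^\infty), \tag{L2}$$
$$\mathcal N(P_t\varphi)\ge C^{-1}d(Lt), \tag{L3}$$
$$\|P_t\varphi\|_\infty\le C\,d(t/L). \tag{L4}$$

The seminorm is a supremum of local averages. It replaces $\|\cdot\|_\infty$ because $P_t$ need not be smoothing. In this section we take Proposition 4 for granted.

We start with a necessary condition for existence. Conditions of this kind, obtained from a concave function of the ratio of the nonlinear and linear solutions, go back to Brezis and Cabré [4]; see also [10]. A version for powers on graphs, with $h=1$, appears in [11].

**Lemma 5.** *There is a constant $C_f$, depending only on $f$, with the following property. If $0\le u_0\le1$ and $T<T(u_0)$, then*
$$\int_0^T\!\!\int_\Omega h\,f(\tfrac12P_tu_0)\,dx\,dt\le C_f\int_\Omega hu_0\,dx .$$

*Proof.* For $w\ge1$ let
$$\vartheta(w)=\inf_{0<b\le1}\frac{f(wb)}{f(b)}.$$
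This function is nondecreasing, and $\vartheta(w)\ge w$. If $b\le w^{-1/2}$, then (F) gives $g(wb)\ge g(w^{1/2}b)\ge K^{-1}w^{\delta/2}g(b)$. If $w^{-1/2}<b\le1$, then $g(wb)/g(b)\ge g(w^{1/2})/g(1)$. Hence
$$\vartheta(w)\ge c\,w\min\{w^{\delta/2},g(w^{1/2})\},$$
and (F) implies $\int_1^\infty dw/\vartheta(w)<\infty$.

It follows that
$$\Psi(w)=\int_1^w\frac{dz}{\vartheta(\max(1,z/2))}$$
is increasing, concave and bounded on $[1,\infty)$. On the cone $\{a\ge b\ge0\}$ define $H(a,b)=b\Psi(a/b)$, with $H(a,0)=0$. Then $H$ is continuous, concave, homogeneous of degree one, and nondecreasing in $a$. If $0<b\le\min(a,1)$ and $0\le\tau f(a/2)\le a$, then
$$H\big(a+\tau f(a/2),b\big)-H(a,b)\ge\frac{\tau f(a/2)}{\vartheta(a/b)}\ge\tau f(b/2). \tag{2.1}$$
The inequality between the outer terms is trivial when $b=0$.

Let $M\ge1$ bound $u$ on $[0,T]$. Take $\tau=T/n$ with $n$ so large that $\tau g(M)\le1$. Write $v(t)=P_tu_0$, so that $v\le\min(u,1)$.

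The function $f_1(a)=\int_0^ag$ is convex and increasing, vanishes at $0$, and satisfies $f(a/2)\le f_1(a)\le f(a)$. Fix $s\le T-\tau$ and put $a=P_\tau u(s)$. Since $u(s+r)\ge P_ru(s)$, Jensen's inequality gives
$$u(s+\tau)\ge a+\int_0^\tau P_{\tau-r}f_1(P_ru(s))\,dr\ge a+\tau f(a/2).$$
Put $H_s=H(u(s),v(s))$. By Jensen's inequality and homogeneity, $H(P_\tau u(s),P_\tau v(s))\ge P_\tau H_s$. Applying (2.1) with $b=v(s+\tau)$, we obtain
$$H_{s+\tau}\ge P_\tau H_s+\tau f\big(\tfrac12v(s+\tau)\big).$$

Iterate this inequality from any $s\in[0,\tau)$, and use $0\le H_t\le\Psi(\infty)v(t)$. This gives
$$\tau\sum_{j=1}^{n-1}P_{(n-1-j)\tau}f\big(\tfrac12v(s+j\tau)\big)\le\Psi(\infty)\,v(s+(n-1)\tau).$$
Integrating against $h$ and using (L1) on both sides, we get
$$\tau\sum_{j=1}^{n-1}\int hf\big(\tfrac12v(s+j\tau)\big)\le4\Psi(\infty)\int hu_0 .$$
The average of the left side over $s\in[0,\tau)$ is $\int_\tau^T\!\int hf(v/2)$. Let $n\to\infty$. ∎

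### Proof of Theorem 1

By (F),
$$\Lambda(\lambda\varepsilon,T)\le K\lambda^\delta\Lambda(\varepsilon,T)\qquad(0<\lambda,\varepsilon\le1). \tag{2.2}$$

*Part 1.* Choose $\varphi\in\mathcal C$ with $\varphi\le\min(u_0,1)$. It suffices to bound $T(\varepsilon\varphi)$. Write $v(t)=P_t\varphi$, and let $\mathcal N,C,L$ be as in Proposition 4.

We first bound from below the $h$-mass of $v(t)$ on the set where $v(t)$ is large. For $t\ge2$ put
$$\lambda_t=\frac{d(2Lt)}{2C},\qquad E_t=\{v(t)>\lambda_t\}.$$
Split $v(t)$ into its parts on and off $E_t$, and apply $P_t$. By (L3), the bound $\mathcal N\le\|\cdot\|_\infty$, and (L2),
$$2\lambda_t\le\mathcal N(P_tv(t))\le\lambda_t+C\,d(t/L)\int_{E_t}hv(t).$$
Therefore
$$\int_{E_t}hv(t)\ge\frac{d(2Lt)}{2C^2d(t/L)}. \tag{2.3}$$

Let $0<\varepsilon\le1$, $T<T(\varepsilon\varphi)$ and $\varepsilon'=\varepsilon/(4C)$. On $E_t$ we have
$$f\big(\tfrac\varepsilon2v(t)\big)\ge\tfrac\varepsilon2v(t)\,g(\varepsilon'd(2Lt)).$$
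Combine this with (2.3) and with Lemma 5 for the datum $\varepsilon\varphi$. With $s=2Lt$ and $M=2L^2$, the result is
$$\int_{\{4L\le s\le T\}}g(\varepsilon'd(s))\,\frac{d(s)}{d(s/M)}\,ds\le C_1, \tag{2.4}$$
where $C_1$ does not depend on $\varepsilon$ or $T$.

The ratio in (2.4) need not be bounded below, but the times at which it is small can be absorbed. Choose $\eta\in(0,1)$ with $KM\eta^\delta\le\frac12$. Whenever $d(s)\le\eta\,d(s/M)$, condition (F) gives
$$g(\varepsilon'd(s))\le K\eta^\delta g(\varepsilon'd(s/M)).$$
These times therefore contribute at most
$$K\eta^\delta M\,\Lambda(\varepsilon',T/M)\le\tfrac12\Lambda(\varepsilon',T)$$
to $\Lambda(\varepsilon',T)$. By (2.4), the remaining times contribute at most $4Lg(1)+C_1/\eta$. Since $\Lambda(\varepsilon',T)$ is finite,
$$\Lambda(\varepsilon',T)\le8Lg(1)+2C_1/\eta .$$
By (2.2) there is $c>0$, independent of $\varepsilon$ and $T$, such that $\Lambda(c\varepsilon,T)\le1$. Hence $T\le\Theta(c\varepsilon)$.

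*Part 2.* This is Weissler's supersolution argument [23]. Let $v(t)=P_tu_0$. After enlarging $C$, estimate (L4) holds for $\varphi=u_0$ and all $t\ge0$. Choose $C_2\ge\max(2C,L)$ with $LK(2C/C_2)^\delta\le\frac12$. If $C_2\varepsilon\le1$ and $T<\Theta(C_2\varepsilon)$, then (2.2) gives
$$\int_0^Tg(2\varepsilon\|v(s)\|_\infty)\,ds\le L\,\Lambda(2C\varepsilon,T)\le\tfrac12 .$$
So for $t\le T$,
$$\varepsilon v(t)+\int_0^tP_{t-s}f(2\varepsilon v(s))\,ds\le\varepsilon v(t)+2\varepsilon v(t)\int_0^tg(2\varepsilon\|v(s)\|_\infty)\,ds\le2\varepsilon v(t).$$
Thus $T(\varepsilon u_0)>T$ and $u\le2\varepsilon v$ on $[0,T]$. This argument applies to any bounded nonnegative datum satisfying (L4), whether or not it has compact support.

*Part 3.* If all the integrals diverge, then $\Theta$ is finite, and Part 1 with $\varepsilon=1$ gives blow-up. If one of them converges, then $\Theta(\varepsilon)=\infty$ for small $\varepsilon$ by (2.2), and Part 2 gives global solutions. ∎

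## 3. Proof of Proposition 4 for odd reflection

Let $B_r$ be the closed ball of radius $r$ centred at $0$. Put $R=2k+1$ and
$$D_k(t;r)=\int_{B_r}|\Pi(\xi)|e^{-t\psi(\xi)}\,d\xi .$$
We use the standard fact that $\sqrt\psi$ is subadditive.

For $0\le\phi\in L^1(\Omega)$ with $\int\Pi\phi<\infty$, we have
$$\widehat{\widetilde\phi}(\xi)=(-2\mathrm i)^k\int_\Omega\phi(x)\prod_{j\notin I}e^{-\mathrm ix_j\xi_j}\prod_{i\in I}\sin(x_i\xi_i)\,dx=\Pi(\xi)F_\phi(\xi),$$
where $F_\phi$ is continuous and
$$|F_\phi(\xi)|\le|F_\phi(0)|=2^k\int_\Omega\Pi\phi . \tag{3.1}$$
If $\phi$ has compact support, then $F_\phi$ is smooth.

Let $G(x)=\Pi(x)e^{-|x|^2}$. Its Fourier transform is a nonzero constant multiple of $\Pi(\xi)e^{-|\xi|^2/4}$.

**Proof of (L1), with $h=\Pi$.** Let $\phi\in\mathcal C$ and $\eta>0$. By Parseval's formula and a change of variables,
$$2^k\int_\Omega\Pi(x)e^{-\eta^2|x|^2}P_t\phi(x)\,dx=(2\pi)^{-N}\int e^{-t\psi(\eta\xi)}F_\phi(\eta\xi)\,\Pi(\xi)\overline{\widehat G(\xi)}\,d\xi .$$
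As $\eta\downarrow0$, the right side tends to a limit that does not depend on $t$. By (P) and monotone convergence, the left side tends to $2^k\int\Pi P_t\phi$. Hence $\int\Pi P_t\phi=\int\Pi\phi$. Monotone convergence extends this identity to all $\phi\ge0$.

The next lemma replaces the scaling argument of [2].

**Lemma 6.** *Let $r,t>0$, and let $\chi\ge0$ be a Schwartz function with $\chi\ge1$ on $B_{Rr}$. Then*
$$\big\|\mathcal F^{-1}(\Pi\chi e^{-t\psi})\big\|_\infty\ge c_N\,D_k(2R^2t;r).$$

*Proof.* Write $q=\mathcal F^{-1}(\Pi\chi e^{-t\psi})$. For $s>0$ let $Z_s=\{\xi\in B_r:\psi(\xi)\le s\}$. This is a compact neighbourhood of $0$, invariant under $\xi_i\mapsto-\xi_i$ for each $i\in I$.

Let $a_i=\max_{Z_s}|\xi_i|\in(0,r]$. The vector $2a_ie_i$ is the difference of a point of $Z_s$ and its mirror image, so $\sqrt{\psi(2a_ie_i)}\le2\sqrt s$. Consequently every point $\xi$ of the translate $Z_s+\sum_{i\in I}2a_ie_i$ satisfies
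$$|\xi|\le Rr,\qquad\psi(\xi)\le R^2s,\qquad a_i\le\xi_i\le3a_i\quad(i\in I).$$

Fix $\theta\in C_c^\infty(0,\infty)$ with $\theta\ge\mathbf 1_{[1,3]}$. The function $\prod_{i\in I}\theta(\xi_i/a_i)$ is the Fourier transform of a complex measure whose total variation does not depend on the $a_i$. Also, $\Pi\ge0$ on its support. Hence
$$C_N\|q\|_\infty\ge\int\Pi\chi e^{-t\psi}\prod_{i\in I}\theta(\xi_i/a_i)\,d\xi\ge e^{-R^2ts}\,|Z_s|\prod_{i\in I}a_i\ge e^{-R^2ts}\int_{Z_s}|\Pi| .$$
With $\tau=2R^2t$, Fubini's theorem now gives
$$D_k(\tau;r)=\int_0^\infty\tau e^{-\tau s}\Big(\int_{Z_s}|\Pi|\Big)ds\le C_N\|q\|_\infty\int_0^\infty\tau e^{-\tau s/2}\,ds=2C_N\|q\|_\infty .\qquad∎$$

**Lemma 7.** *For $0<r\le1$ and $t>0$,*
$$c\,D_k(2R^2t)\le\|P_tG\|_\infty\le C_r\,D_k(t;r).$$

*Proof.* The first inequality is Lemma 6 with radius $1$ and $\chi=e^{(R^2-|\xi|^2)/4}$.

For the second, take a real radial Schwartz function $\omega_0\not\equiv0$ with $\widehat\omega_0$ supported in $B_{r/2}$. Since $\omega_0^2$ is even,
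$$\big(\omega_0^2*e^{-|\cdot|^2}\big)(x)=e^{-|x|^2}\int\omega_0(y)^2e^{-|y|^2}\cosh(2x\cdot y)\,dy\ge c_r\,e^{-|x|^2}.$$
So there is a radial Schwartz function $\omega\ge e^{-|x|^2}$ with $\widehat\omega$ supported in $B_r$.

The function $\widehat{\Pi\omega}$ is smooth, supported in $B_r$, and odd in each $\xi_i$, $i\in I$. Hence $|\widehat{\Pi\omega}|\le C_r|\Pi|\mathbf 1_{B_r}$. By (P) and Fourier inversion,
$$0\le P_tG\le P_t(\Pi\omega)\le C_rD_k(t;r).\qquad∎$$

**Proof of (L2)–(L4).** Let $\varphi\in\mathcal C$. Since $\varphi\le CG$ on $\Omega$, estimate (L4) follows from (P) and Lemma 7.

By (3.1), $F_\varphi(0)\ne0$. Choose $r\le1/(2R)$ such that $F_\varphi$ does not vanish on $B_{2Rr}$. Take a smooth $\chi\ge\mathbf 1_{B_{Rr}}$ supported in $B_{2Rr}$. Define a Schwartz function $\rho$ by $\widehat\rho=\chi/F_\varphi$, and set
$$\mathcal N(\phi)=\|\rho*\widetilde\phi\|_\infty\big/\|\rho\|_1 .$$
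Then $\mathcal N\le\|\cdot\|_\infty$. Fourier inversion and (3.1) give $\mathcal N(P_t\phi)\le CD_k(t)\int\Pi\phi$, which implies (L2).

Finally, $\rho*\widetilde{P_t\varphi}=\mathcal F^{-1}(\Pi\chi e^{-t\psi})$. Lemmas 6 and 7 therefore give
$$\mathcal N(P_t\varphi)\ge c\,D_k(2R^2t;r)\ge c'D_k(4R^4t).$$
This is (L3) with $L=4R^4$. ∎

## 4. Proof of Proposition 4 for the exterior condition

### 4.1. Preliminaries

Put $\underline X_t=\inf_{s\le t}X_s^N$. Then
$$\{\underline X_t>-x_N\}\subset\{\tau_x>t\}\subset\{\underline X_t\ge-x_N\}.$$
We use two standard consequences of duality and symmetry [3, Chapter II]. First, $(X_{(t-s)-}-X_t)_{0\le s\le t}$ has the law of $(X_s)_{0\le s\le t}$. Second, $P_t$ is symmetric with respect to Lebesgue measure on $\Omega$.

**Concentration functions.** For a finite positive measure $\mu$ with mass $|\mu|$, put $Q_r(\mu)=\sup_z\mu(z+B_r)$. By a covering argument, the quantities $Q_r$ for different fixed $r$ are comparable, uniformly in $\mu$. Directly from the definition,
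$$Q_r(\mu*\mu')\le|\mu'|\,Q_r(\mu),\qquad Q_{r+\ell}(\mu*\mu')\ge|\mu'|\,Q_r(\mu)\ \text{ if }\operatorname{supp}\mu'\subset B_\ell . \tag{4.1}$$

We also need Esseen's estimate [7] in the form
$$Q_1(\mu_t)\asymp D_0(t)\qquad(t\ge0). \tag{4.2}$$
To check it, take $\omega$ from the proof of Lemma 7 with $r=1$. Then $Q_1(\mu_t)\le e\|\mu_t*\omega\|_\infty\le CD_0(t)$. Conversely, Parseval's formula and a covering by unit balls give $cD_0(t)\le\int e^{-|x|^2}d\mu_t\le CQ_1(\mu_t)$.

**Random walks.** Let $Y$ be a random walk in $\mathbb R^N$ with $Y_0=0$. Suppose that its step law $\lambda$ is symmetric and has an atomless last marginal. Define
$$b_n=\mathbb P(Y_n\in\cdot\,;\ Y_j^N>0\text{ for }1\le j\le n),\qquad \check b_n(E)=b_n(-E),$$
so that $b_0=\delta_0$. The theorem of Sparre Andersen [8, Chapter XII] states that
$$|b_n|=p_n:=4^{-n}\binom{2n}n .$$
The sequence $p_n$ decreases, $p_n\sim(\pi n)^{-1/2}$, and
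$$\sum_{j=0}^np_j=(2n+1)p_n\le\sqrt{2n+1}. \tag{4.3}$$

Almost surely, $(Y_i^N)_{0\le i\le n}$ attains its minimum at a unique index $j_n$. Reversing the first $j$ steps gives the classical decomposition at the minimum:
$$\mathbb P\big(j_n=j,\ Y_j\in dy,\ Y_n-Y_j\in dz\big)=\check b_j(dy)\,b_{n-j}(dz). \tag{4.4}$$

We apply these facts to the walks
$$Y_j=X_{j\theta/m}+m^{-1}W_{j\theta/m}\,e_N, \tag{4.5}$$
where $\theta>0$ is fixed, $m$ is a positive integer, and $W$ is an independent real Brownian motion. The paths of $X$ are right-continuous. Hence, for each fixed positive integer $l$, almost surely as $m\to\infty$,
$$Y_{lm}\to X_{l\theta},\qquad \min_{j\le lm}Y_j^N\to\underline X_{l\theta}. \tag{4.6}$$

### 4.2. The weight

When $X^N$ is not compound Poisson, the next lemma can be deduced from the estimates of Kwaśnicki, Małecki and Ryznar [16]. We give a direct proof that covers all cases.

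**Lemma 8.** *For every $\ell>0$ and $t\ge1$,*
$$\mathbb P(\underline X_t\ge-\ell)\le C_\ell\,t^{-1/2}.$$
*The function $h=\sup_{n\in\mathbb N,\,n\ge1}\sqrt n\,P_n1$ is locally bounded and satisfies (L1).*

*Proof.* Apply Sparre Andersen's theorem to the walk $X_j+m^{-1}W_je_N$ and let $m\to\infty$. Fatou's lemma gives
$$\mathbb P(X_j^N>0\text{ for }1\le j\le n+1)\le p_{n+1}.$$
The left side is at least $\mathbb P(X_1^N>\ell)\,\mathbb P(\underline X_n\ge-\ell)$. The first factor is positive, because a nondegenerate symmetric infinitely divisible law has unbounded support. This proves the first assertion, and hence the local boundedness of $h$.

Next, for a walk $Y$ as in §4.1 and for $\ell>0$, put
$$s_n=\mathbb P\big(\min_{i\le n}Y_i^N>-\ell\big),\qquad a_j=b_j(\{y_N<\ell\}),\qquad A_n=\sum_{j\le n}a_j .$$
By (4.4), $s_n=\sum_{j\le n}a_jp_{n-j}\ge A_np_n$. Since $s_n$ is nonincreasing, (4.3) gives
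$$(n+1)s_n\le\sum_{i\le n}s_i\le A_n(2n+1)p_n .$$
Thus $A_n\le s_n/p_n\le2A_n$. It follows that $s_n/p_n\le2s_{n'}/p_{n'}$ whenever $n\le n'$.

Apply this to the walk (4.5) with $\theta=1$ and $\ell=x_N$, at the indices $nm$ and $n'm$. Exclude the countably many $x_N$ for which $-x_N$ is an atom of some $\underline X_n$. Letting $m\to\infty$ and using (4.6), we obtain $\sqrt n\,P_n1\le2\sqrt{n'}\,P_{n'}1$ almost everywhere. Hence
$$h\le2\liminf_{n\to\infty}\sqrt n\,P_n1\quad\text{a.e.}$$
By Fatou's lemma,
$$P_th\le2\liminf_{n\to\infty}\sqrt n\,P_{n+t}1\le2h .$$
On the other hand, $P_th\ge\sqrt n\,P_{n+\lceil t\rceil}1$ for every $n$, so $P_th\ge h/2$. Since $P_t$ is symmetric, (L1) follows. ∎

### 4.3. Concentration of the killed process

**Lemma 9.** *Let $0<\eta\le1$ and $\sigma_t=\mathbb P(X_t\in\cdot\,;\ \underline X_t\ge-2\eta)$. There is $c>0$ such that*
$$Q_5(\sigma_t)\ge c\,t^{-1/2}D_0(4t)\qquad(t\ge1).$$

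*Proof.* Choose $\theta\in(0,1]$ with $\mathbb P(\sup_{s\le\theta}|X_s|\le\eta/2)>3/4$. For large $m$, the walk (4.5) satisfies
$$\mathbb P\big(\max_{j\le m}|Y_j|\le\eta\big)\ge\tfrac12 . \tag{4.7}$$
Put $l=\lceil t/\theta\rceil$, $n=lm$ and $t'=l\theta\in[t,2t]$.

*Step 1: comparing $b_n$ with the free walk.* Dropping the positivity constraint on the last $j$ steps gives
$$b_{i+j}\le b_i*\lambda^{*j}. \tag{4.8}$$
In particular, $Q_2(b_i)$ is nonincreasing in $i$. By (4.4), $\lambda^{*2n}=\sum_{j=0}^{2n}\check b_j*b_{2n-j}$. In each term, one of the two indices is at least $n$. Therefore (4.1) and (4.3) give
$$Q_2(\lambda^{*2n})\le2Q_2(b_n)\sum_{j\le n}p_j\le4\sqrt n\,Q_2(b_n). \tag{4.9}$$

*Step 2: allowing a short initial dip.* Let $\zeta_j$ be the restriction of $\check b_j$ to $B_\eta$. By (4.4) and (4.7),
$$\tfrac12\le\sum_{j\le i}|\zeta_j|\,p_{i-j}\qquad(0\le i\le m).$$
Summing over $i$ and using (4.3), we obtain
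$$\sum_{j\le m}|\zeta_j|\ge\frac{m+1}{2\sqrt{2m+1}}\ge\frac{\sqrt m}4 .$$

Let $\kappa=\mathbb P(Y_n\in\cdot\,;\ \min_{i\le n}Y_i^N\ge-\eta)$. By (4.4), $\kappa\ge\sum_{j\le m}\zeta_j*b_{n-j}$. Convolving with $\lambda^{*m}$ and using (4.8) gives
$$\kappa*\lambda^{*m}\ge b_n*\sum_{j\le m}\zeta_j*\big(\lambda^{*(m-j)}\big|_{B_\eta}\big).$$
The sum on the right is supported in $B_2$, and by (4.7) its mass is at least $\sqrt m/8$. Hence (4.1) and (4.9) yield
$$Q_4(\kappa)\ge Q_4(\kappa*\lambda^{*m})\ge\frac{\sqrt m}8Q_2(b_n)\ge\frac{Q_2(\lambda^{*2n})}{32\sqrt l}. \tag{4.10}$$

*Step 3: letting $m\to\infty$.* By (4.6), outside an event whose probability tends to $0$ we have
$$|Y_n-X_{t'}|\le1,\qquad|Y_{2n}-X_{2t'}|\le1,\qquad\big|\min_{i\le n}Y_i^N-\underline X_{t'}\big|\le\eta .$$
Therefore $Q_4(\kappa)\le Q_5(\sigma_{t'})+o(1)$ and $Q_2(\lambda^{*2n})\ge Q_1(\mu_{2t'})-o(1)$. Since $\sigma_{t'}\le\sigma_t*\mu_{t'-t}$, estimate (4.10) gives
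$$Q_5(\sigma_t)\ge Q_5(\sigma_{t'})\ge\frac{Q_1(\mu_{2t'})}{32\sqrt l}.$$
We conclude by (4.2), using $t'\le2t$ and $l\le2t/\theta$. ∎

### 4.4. Proof of (L2)–(L4)

Extend functions by zero outside $\Omega$, and set
$$\mathcal N(\phi)=\sup_z\frac1{|B_1|}\int_{z+B_1}|\phi| .$$
Let $t\ge2$ and $\varphi\in\mathcal C$. Choose $\ell>0$ and $\eta\in(0,1]$ with $\operatorname{supp}\varphi\subset B_\ell\cap\{x_N>2\eta\}$.

*(L2).* For $\phi\ge0$ we have $P_t\phi\le\mu_{t/2}*P_{t/2}\phi$. By the symmetry of $P_t$ and the definition of $h$,
$$\int P_{t/2}\phi=\int\phi\,P_{t/2}1\le\lfloor t/2\rfloor^{-1/2}\int h\phi .$$
Now (4.1) and (4.2) give $\mathcal N(P_t\phi)\le Ct^{-1/2}D_0(t/2)\int h\phi$.

*(L3).* By symmetry, the measure $P_t\varphi(y)\,dy$ equals $\int\varphi(x)\,\mathbb P(x+X_t\in dy;\ \tau_x>t)\,dx$. It therefore dominates $\varphi*\sigma_t$. By (4.1) and Lemma 9,
$$\mathcal N(P_t\varphi)\ge c\,Q_{5+\ell}(\varphi*\sigma_t)\ge c\,\|\varphi\|_1Q_5(\sigma_t)\ge c't^{-1/2}D_0(4t).$$

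*(L4).* Consider the reversed process $X'_s=X_{(t-s)-}-X_t$. On the event $\{\tau_x>t,\ x+X_t\in B_\ell\}$, its last coordinate is at least $-\ell$ throughout $[0,t]$, and $X'_t\in x+B_\ell$. Since $X'$ has the law of $X$, the Markov property at time $t/2$ gives
$$P_t\varphi(x)\le\|\varphi\|_\infty\,\mathbb P(\underline X_{t/2}\ge-\ell)\,Q_\ell(\mu_{t/2}).$$
By Lemma 8 and (4.2), the right side is at most $Ct^{-1/2}D_0(t/2)$.

Thus (L2)–(L4) hold with $L=4$. This completes the proofs of Proposition 4 and Theorem 1. ∎

## 5. The corollaries and the role of the hypotheses

Lemma 7 gives, for every $r\in(0,1]$,
$$D_k(t;r)\le D_k(t)\le C_r\,D_k\big(t/(2R^2);r\big). \tag{5.1}$$
For $k=0$ this holds for every symmetric Lévy symbol. So in all our settings only the behaviour of $\psi$ near the origin matters.

**Proof of Corollary 2.** Use (5.1) with $r$ small, and substitute $\xi_j=t^{-1/\beta_j}z_j$. This gives $d(t)\asymp(1+t)^{-\gamma}$. Next,
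$$\int_1^\infty g(\varepsilon t^{-\gamma})\,dt=\frac{\varepsilon^{1/\gamma}}\gamma\int_0^\varepsilon f(s)\,s^{-2-1/\gamma}\,ds .$$
Since $g$ is monotone, the integral test follows from Theorem 1(3). For $f(u)=u^{1+\alpha}$ we have $\Lambda(\varepsilon,T)\asymp\varepsilon^\alpha\int_0^T(1+t)^{-\alpha\gamma}\,dt$, and the lifespan estimates follow from Theorem 1(1) and (2). ∎

**Proof of Corollary 3.** Splitting $\psi(\xi)=\int(1-\cos\xi\cdot x)J(x)\,dx$ at $|x|=1/|\xi|$ gives
$$\psi(\xi)\asymp|\xi|^\beta\big(\log(1/|\xi|)\big)^b\quad\text{near }0 .$$
Put $\ell_t=(t\log^bt)^{1/\beta}$, and fix a small $r$. For large $t$ we have $t\psi(z/\ell_t)\le C$ when $|z|\le1$, and $t\psi(z/\ell_t)\ge c|z|^{\beta/2}$ when $1\le|z|\le r\ell_t$. Together with (5.1), this gives $D_k(t)\asymp\ell_t^{-N-k}$ for $k=0,1$.

At the stated values of $\alpha$ we therefore have, for large $t$,
$$d(t)^\alpha\asymp\frac1{t(\log t)^b}\ \text{ in }(\mathrm R_1),\qquad d(t)^\alpha\asymp\frac1{t(\log t)^{2bN/(2N+\beta)}}\ \text{ in }(\mathrm E).$$
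Both assertions now follow from Theorem 1. ∎

**Hypothesis (P) cannot be omitted.** Take $N=k=1$ and $\psi(\xi)=1-\cos\xi$, the operator of [2, Remark 2.11], with source $|u|^\alpha u$. The equation decouples along the cosets $x+\mathbb Z$.

Let $u_0\in\mathcal C$ be supported in $(0,\frac12)$. Each coset meets the support of $\widetilde u_0$ at most once. So the odd solution has the same lifespan as the nonnegative whole-line solution with datum $u_0$. By Corollary 2 with $k=0$, this lifespan is finite for all $\alpha\le2$ and all amplitudes. But $D_1(t)\asymp t^{-1}$, so Theorem 1(2) would predict global existence for small amplitudes when $\alpha>1$. The exterior problem for this operator is covered by Theorem 1.

**The second condition in (F) cannot be omitted.** Let $N\ge2$, and let $J$ be a radially nonincreasing probability density with $J(x)\asymp|x|^{-N}(\log|x|)^{-2}$ at infinity. Near the origin,
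$$\psi(\xi)\asymp\int\min(1,|\xi|^2|x|^2)J(x)\,dx\asymp\frac1{\log(1/|\xi|)} .$$
It follows that $-\log d(t)\asymp\sqrt t$ for large $t$. Take $g(s)=(\log(1/s))^{-3/2}$ for small $s$. Then $\int_0^\infty g(\varepsilon d(t))\,dt=\infty$ for every $\varepsilon>0$.

On the other hand, for $\varphi\in\mathcal C$, estimate (L4) gives $\|P_t\varphi\|_\infty\le Ce^{-2a\sqrt{1+t}}$ for some $a>0$. For small $\varepsilon$,
$$g\big(C\varepsilon e^{-a\sqrt{1+t}}\big)\le\frac a{2\sqrt{1+t}}\qquad\text{for all }t\ge0 .$$
Hence $\varepsilon e^{a\sqrt{1+t}}P_t\varphi$ is a global supersolution, and nontrivial global solutions exist although all the integrals diverge.
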